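\documentclass[leqno,twoside,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Cc}{\mathsf{C}}
\newcommand{\Bad}{\mathfrak{B}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}
\title[Stress-assisted diffusion with a generic prestrain]
{Global well-posedness for stress-assisted diffusion systems with inertia and a generic prestrain}
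\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for a generic prestrain, small solutions of the three-dimensional stress-assisted diffusion system with inertia exist for all time and converge to the residually stressed equilibrium. This holds in $\R^3$ and in every smooth bounded domain, and requires no isotropy, no null condition and no weighted norms. The results also apply to nonlinear thermoelasticity.
\end{abstract}

\maketitle

\section{Introduction and the main results.}

An unevenly swollen gel or an unevenly grown tissue carries an incompatible prestrain, and so remains stressed at rest \cite{KES, LP}. To describe the motion of such bodies, Lewicka and Mucha \cite{LM} studied nonlinear elasticity coupled with the diffusion of a scalar field. Near a homogeneous stress-free state they obtained global solutions when inertia is neglected, but only solutions on a bounded time interval when it is kept. The obstacle is structural: in a homogeneous three-dimensional body, one diffusing scalar never damps all elastic waves. We show that a generic prestrain, however small, removes this obstacle.

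\subsection{The model and the main results.}

Let $\Omega$ be either $\R^3$ or a bounded domain in $\R^3$ with smooth boundary. The deformation $u$ and the scalar field $\phi$ obey:
\begin{equation}\label{main}
\left\{\begin{aligned}
& u_{tt}-\dv\big(\partial_F\W(x,\phi,\nabla u)\big)=0,\\
& h(\mu)\,\phi_t=\Delta\mu,\qquad \mu=\partial_\phi\W(x,\phi,\nabla u),
\end{aligned}\right.
\end{equation}
where $\W$ and $h$ are smooth and $h(0)=1$. For $h\equiv1$ and $\W$ independent of $x$, this is the system of \cite{LM}. For $h(\mu)=1+\mu$, it is nonlinear thermoelasticity with Fourier's law, with entropy $\phi$, temperature $1+\mu$ and internal energy $\W+\phi$.

An \emph{equilibrium} is a smooth pair $(u_*,\phi_*)$ on $\bar\Omega$ with $\dv\partial_F\W=0$ and $\partial_\phi\W=0$. We impose:
\begin{equation}\label{data}
(u,u_t,\phi)|_{t=0}=(u_0,u_1,\phi_0),\qquad u=u_*\ \text{ and }\ \mu=0\ \text{ on }\partial\Omega.
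\end{equation}
The data are \emph{compatible} of order $N$ if the initial values of $\partial_t^j(u-u_*)$, $j\le N$, and of $\partial_t^j\mu$, $j\le N-1$, computed from \eqref{main}, vanish on $\partial\Omega$. For $\Omega=\R^3$ there is no such condition. We write:
$$U=(\nabla u-\nabla u_*,\ u_t,\ \phi-\phi_*).$$

\begin{definition}
An equilibrium is \emph{globally stable} if the following holds for $p=0$ when $\Omega=\R^3$, and for every $p\ge0$ when $\Omega$ is bounded. There exist $N$, $\epsilon_0>0$ and $C$ such that, for all data compatible of order $N$ with:
$$\epsilon:=\|u_0-u_*\|_{H^{2N+1}}+\|u_1\|_{H^{2N}}+\|\phi_0-\phi_*\|_{H^{2N}}\le\epsilon_0,$$
the problem \eqref{main} \eqref{data} has a unique classical solution of the class \eqref{class} for all $t\ge0$, with $\det\nabla u>0$ and:
$$\sup_{t\ge0}\|U\|_{H^N}+\int_0^\infty(1+t)^p\|U_t\|_{L^\infty}\dd t\le C\epsilon,\qquad \lim_{t\to\infty}(1+t)^p\|U\|_{L^\infty}=0.$$
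\end{definition}

Our first result concerns a fixed homogeneous material $W$ subject to a prestrain, as in non-Euclidean elasticity:
\begin{equation}\label{pre}
\W(x,\phi,F)=W(\phi,FB(x)),\qquad B(x)=B(x)^T.
\end{equation}
The prestrain metric is $B^{-2}$. Near $(0,\Id)$, the equation $\partial_\phi W(\phi,X)=0$ defines a function $\phi=\hat\phi(X)$. For a small $\eta>0$, let $\E$ be the set of pairs $(B,u_*)$ such that $B$ and $\nabla u_*$ are smooth with all derivatives bounded, $u_*=\mathrm{id}$ on $\partial\Omega$,
$$\sup_\Omega\big(|B-\Id|+|\nabla u_*-\Id|\big)<\eta,$$
and $(u_*,\hat\phi(\nabla u_*B))$ is an equilibrium. We give $\E$ the topology of uniform convergence of $B$, $\nabla u_*$ and each of their derivatives. By the implicit function theorem, every smooth $B$ that is $\mathcal C^2$-close to $\Id$ (and, say, periodic if $\Omega=\R^3$) occurs in $\E$. No periodicity is assumed below.

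\begin{theorem}\label{th1}
Let $W$ be as in subsection \ref{ener}, and let $\eta>0$ be small, depending only on $W$. Then, for $\Omega=\R^3$ and for every smooth bounded domain $\Omega$, the globally stable equilibria contain an open and dense subset of $\E$.

More precisely, there is a closed set $\Bad$ of codimension at least $15$ in the space of $37$-jets of symmetric matrix fields, independent of $\Omega$, with the following property. The pairs $(B,u_*)\in\E$ for which the jets of $B$ stay at a positive distance from $\Bad$ are globally stable, and they are dense in $\E$.
\end{theorem}

The second result allows arbitrary inhomogeneous materials and large residual stress. It assumes only that the second variation at the equilibrium is positive, namely that for some $\gamma>0$ and all $\psi\in L^2$, $w\in H^1_0$:
\begin{equation}\label{coer}
\int_\Omega D^2\W(x,\phi_*,\nabla u_*):(\psi,\nabla w)^{\otimes2}\dd x\ge\gamma\big(\|\psi\|_{L^2}^2+\|\nabla w\|_{L^2}^2\big).
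\end{equation}
Here $D$ acts on $(\phi,F)$.

\begin{theorem}\label{th2}
Let $\Omega$ be bounded and let $\W$ be any smooth energy. Let $(u_*,\phi_*)$ be an equilibrium satisfying \eqref{coer}, with $u_*$ injective and $\det\nabla u_*>0$ on $\bar\Omega$. Then, for Lebesgue almost every small symmetric matrix polynomial $P$ of degree at most $17$, the pair $(u_*,\phi_*)$ is a globally stable equilibrium for the energy:
$$\W_P=\W+\tfrac12(\phi-\phi_*(x))\,P(x):\big(F^TF-\nabla u_*(x)^T\nabla u_*(x)\big).$$
\end{theorem}

The added term is frame invariant. At the equilibrium it changes the coupling tensor $\partial_\phi\partial_F\W$ and no other first or second derivative.

\medskip

Both proofs rest on a count of Taylor coefficients. A time-harmonic wave that escapes the diffusion solves three elliptic equations and one further scalar constraint. Up to order $n$, the constraint imposes about $n^3/6$ conditions, while the wave has only $O(n^2)$ free Cauchy data. The remaining conditions fall on the material, and a generic material violates them at every point. A quantitative form of this statement is the pointwise inequality \eqref{nonres}. In section \ref{sec2} we show that it gives decay for the linearized system, with a finite loss of derivatives. In section \ref{sec3} we deduce global stability. We verify the inequality for Theorem \ref{th1} in sections \ref{sec4} and \ref{sec5}, and for Theorem \ref{th2} in section \ref{sec6}.

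\subsection{The energy density $W$.}\label{ener}

In Theorem \ref{th1}, $W$ is real analytic near $(0,\Id)$ and frame invariant: $W(\phi,OF)=W(\phi,F)$ for $O\in SO(3)$. As in \cite{LM}, we assume that for some $\gamma_0>0$:
\begin{equation}\label{ass}
DW(0,\Id)=0,\qquad D^2W(0,\Id):(\psi,H)^{\otimes2}\ge\gamma_0\big(|\psi|^2+|\sym H|^2\big).
\end{equation}
Let $\Cc_0=\partial_F^2W(0,\Id)$ and $M_0=\partial_\phi\partial_FW(0,\Id)$, and define the acoustic tensor by $Q_0(\xi)a=(\Cc_0(a\otimes\xi))\xi$. By frame invariance, $M_0$ is symmetric and $\Cc_0$ is a bijection of the symmetric matrices. Our last assumption is that the coupling is effective:
\begin{equation}\label{coup}
\text{if $\Sigma=\Sigma^T$ and $M_0\xi\cdot Q_0(\xi)^{-1}\Sigma\xi=0$ for all $\xi\ne0$, then $\Sigma=0$.}
\end{equation}
The next statement is proved in the Appendix.

\begin{proposition}\label{prop}
Condition \eqref{coup} holds for every $\Cc_0$ if $M_0$ is positive or negative definite. It holds for every $M_0\neq0$ if $\Cc_0$ is isotropic.
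\end{proposition}

For instance, let $W=W_0(F\Lambda(\phi))+\frac12\phi^2$ be the first example of \cite{LM}, with $W_0$ and $\Lambda$ analytic and $\Lambda(0)=\Id$. Then $M_0=\Cc_0\Lambda'(0)$, so every isotropic $W_0$ is covered as soon as $\Lambda'(0)\ne0$. Note that \eqref{coup} places no restriction on the nonlinear terms of \eqref{main}.

\subsection{Background and relation to previous works.}

For every homogeneous $W$ satisfying \eqref{ass}, the odd polynomial $\det(M_0\xi,Q_0(\xi)M_0\xi,Q_0(\xi)^2M_0\xi)$ vanishes somewhere on the unit sphere. In such a direction, some eigenvector of $Q_0(\xi)$ is orthogonal to $M_0\xi$, and it polarizes an undamped plane wave. Hence the Shizuta--Kawashima condition \cite{SK} always fails. We refer to Wirth \cite{Wi} for the linear theory of these directions.

Accordingly, the known global results in $\R^3$ restrict the nonlinearity. Racke \cite{Ra} and Ponce and Racke \cite{PR} exclude the purely elastic quadratic terms. Xu and Zhou \cite{XZ} recently allowed such terms under a null condition, for homogeneous isotropic media and data in weighted spaces.

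In bounded domains, Dafermos \cite{Da} proved that linear thermoelastic solutions tend to equilibrium, with no rate, unless an overdetermined eigenvalue problem has a solution. For homogeneous isotropic bodies the decay is not uniform in large classes of domains \cite{LZ, Ko}, and polynomial rates are known in the plane \cite{LZ}. Global nonlinear solutions were constructed under radial symmetry in \cite{JMR}. We know of no earlier global result for arbitrary quadratic nonlinearities in three dimensions without symmetry or added mechanical damping.

Our theorems do not cover the exactly homogeneous state $B\equiv\Id$. Also, $N$ is large and is not computed, and $\epsilon_0$ depends on the prestrain.

Several ideas used below have earlier sources. Damping by heat currents between inhomogeneities goes back to Zener \cite{Ze}. The count of jets is akin to Gromov's algebraic solvability of generic underdetermined operators \cite[2.3.8]{Gr}, which Coron and Lissy used in control theory \cite{CL}. The passage from frequency bounds to decay is in the spirit of \cite{BT}. Pairing a bounded high norm with a decaying low norm is the two-tier method of \cite{GT}. The patching in section \ref{sec5} follows a scheme of Donaldson \cite{Do}.

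\subsection{Notation.}

The divergence of a matrix field acts on rows. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm, $\langle t\rangle=1+|t|$, and $|f|_k(x)=\sum_{|\alpha|\le k}|\partial^\alpha f(x)|$. In sections \ref{sec2} and \ref{sec3}, the constants in $\lesssim$ may depend on the equilibrium, on $p$ and on orders of differentiation, but never on time or frequency.

\section{The crucial estimate: decay for the linearized system.}\label{sec2}

In this section and the next, we fix an equilibrium of one of two kinds. Either $\Omega$ is bounded and the equilibrium is as in Theorem \ref{th2}, or $\Omega=\R^3$ and it belongs to $\E$. For small $\eta$, every element of $\E$ satisfies \eqref{coer}, by \eqref{ass} and Korn's inequality, and its $u_*$ is bi-Lipschitz. Evaluating at the equilibrium, we set:
\begin{gather*}
\Cc=\partial_F^2\W,\qquad M=\partial_\phi\partial_F\W,\qquad b=\partial_\phi^2\W,\qquad \Cc^\flat=\Cc-b^{-1}M\otimes M,\\
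Lv=\dv(\Cc\nabla v),\qquad e(v)=\sym(\nabla u_*^T\nabla v).
\end{gather*}
By \eqref{coer}, $b\ge\gamma$, and both $\Cc$ and $\Cc^\flat$ are coercive on $H^1_0$, hence strongly elliptic. Korn's inequality in $u_*(\Omega)$ gives:
\begin{equation}\label{korn}
\|\nabla v\|\lesssim\|e(v)\|\qquad\text{for all } v\in H^1_0.
\end{equation}
An undamped wave of frequency $\sqrt s$ solves $Lv+sv=0$ and $\nabla(M:\nabla v)=0$. Given $n\geq 2$, we measure the failure of these equations by:
$$\Res_sv=|\nabla(Lv+sv)|_{n-2}+|\nabla(M:\nabla v)|_{n-1}.$$

\begin{definition}
The equilibrium is \emph{non-resonant} if there exist $n,K,R_0$ such that, for all $R\ge R_0$, all real $s$ with $|s|\le R$, all $x\in\bar\Omega$ and all polynomials $v:\R^3\to\R^3$:
\begin{equation}\label{nonres}
|e(v)(x)|\le R^{-1}|\nabla v|_n(x)+R^K\Res_sv(x).
\end{equation}
\end{definition}

Only the $(n+1)$-jet of $v$ enters \eqref{nonres}. It therefore holds almost everywhere for $v\in H^{n+1}$, and up to a constant factor for complex $v$.

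Let $\mathcal G$ be the closure of $\nabla H^1_0$ in $L^2$. For $U=(G,v,\psi)$ in $\mathcal H=\mathcal G\times L^2\times L^2$, put:
$$m=m(U)=M:G+b\psi,\qquad \sigma=\sigma(U)=\Cc G+M\psi=\Cc^\flat G+b^{-1}Mm.$$
We complexify $\mathcal H$ and give it the equivalent norm $\|U\|_{\mathcal H}^2=\int|v|^2+\sigma:\bar G+m\bar\psi$. The linearization of \eqref{main} is $U_t=\A U$, where:
$$\A U=(\nabla v,\dv\sigma,\Delta m),\qquad D(\A)=\{v,m\in H^1_0;\ \dv\sigma,\Delta m\in L^2\}.$$
Integration by parts gives:
\begin{equation}\label{diss}
\mathrm{Re}\,\langle\A U,U\rangle_{\mathcal H}=-\|\nabla m\|^2.
\end{equation}
After eliminating $G$ and $\psi$, the equation $(1-\A)U=f$ is a coercive problem for $(v,m)\in H^1_0\times H^1_0$. So $\A$ generates a contraction semigroup. Elliptic regularity for $\Delta$ and for $\dv(\Cc^\flat\nabla\,\cdot)$ yields:
\begin{equation}\label{ell}
\|U\|_{H^{j+1}}\lesssim\|U\|+\|\A U\|_{H^j},\qquad\|\nabla m\|_{H^{j+1}}\lesssim\|\nabla m\|+\|\Delta m\|_{H^j}.
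\end{equation}
In particular, $\|U\|_{H^k}\lesssim\|U\|_{(k)}:=\sum_{j\le k}\|\A^jU\|_{\mathcal H}$.

\begin{lemma}\label{resolv}
If the equilibrium is non-resonant, there exist integers $k,K_1$ such that, for all $\tau\in\R$ and $U\in D(\A^{k+1})$:
$$\|\A U\|\lesssim\langle\tau\rangle^{K_1}\big(\|\nabla m\|+\|(i\tau-\A)U\|_{(k)}\big).$$
\end{lemma}

\begin{proof}
{\bf 1.} Let $k=2n+2$ and $f=(f_1,f_2,f_3)=(i\tau-\A)U$. Put $X=\|\nabla m\|+\|f\|_{(k)}$ and $Y=X+\|\A U\|$. Since $\A^{j+1}U=i\tau\A^jU-\A^jf$, we have $\|\A U\|_{(k)}\lesssim\langle\tau\rangle^kY$. By \eqref{ell} and interpolation:
\begin{equation}\label{r1}
\|\nabla v\|_{H^k}+\|\nabla m\|_{H^k}\lesssim\langle\tau\rangle^kY,\qquad\|\nabla m\|_{H^{n+1}}\lesssim\langle\tau\rangle^{k/2}(XY)^{1/2}.
\end{equation}

{\bf 2.} The equation $i\tau U=\A U+f$ implies:
\begin{gather*}
i\tau v=\dv\sigma+f_2,\qquad i\tau\sigma=\Cc\nabla v+M\Delta m+\sigma(f),\\
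i\tau m=M:\nabla v+b\Delta m+m(f).
\end{gather*}
The first two identities give:
\begin{equation}\label{r2}
Lv+\tau^2v=-\dv\big(M\Delta m+\sigma(f)\big)-i\tau f_2.
\end{equation}
Together with the third identity and \eqref{r1}, this shows that:
$$\|\Res_{\tau^2}v\|\lesssim\langle\tau\rangle\big(\|\nabla m\|_{H^{n+1}}+X\big)\lesssim\langle\tau\rangle^k(XY)^{1/2}.$$
We now take the $L^2$ norm of \eqref{nonres} and use \eqref{korn}. For $R\ge\max(R_0,\tau^2)$:
$$\|\nabla v\|\lesssim\langle\tau\rangle^k\big(R^{-1}Y+R^K(XY)^{1/2}\big).$$

{\bf 3.} Testing \eqref{r2} with $v$ gives $\|\tau v\|\lesssim\|\nabla v\|+\|\Delta m\|+\|f\|$. Since $\dv\sigma=i\tau v-f_2$, it follows that:
$$Y\lesssim\|\nabla v\|+\|\Delta m\|+X\lesssim\langle\tau\rangle^k\big(R^{-1}Y+R^K(XY)^{1/2}\big).$$
Take $R=C\langle\tau\rangle^k$ with $C$ large. The first term on the right is absorbed, and $Y\lesssim\langle\tau\rangle^{2k(K+1)}X$.
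\end{proof}

In $\R^3$ we also need a Sobolev inequality adapted to $\A$. Let:
$$D_j(U)=\|\A^{j+1}U\|+\|\nabla m(\A^jU)\|.$$

\begin{lemma}\label{sob}
Let $U\in D(\A^\infty)$. If $\Omega$ is bounded, then $\|U\|\lesssim\|\A U\|$. If $\Omega=\R^3$, then:
$$\|U\|_{L^\infty}\lesssim D_0^{7/8}D_1^{1/8}+D_1.$$
\end{lemma}

\begin{proof}
The first claim follows from Poincar\'e's inequality and the coercivity of $\Cc^\flat$. Let $\Omega=\R^3$, and let $\Cc_0^\flat$ be the constant tensor $\Cc^\flat$ of the homogeneous state. Then:
$$\dv(\Cc_0^\flat G)=\dv\big(\nabla\Delta^{-1}\dv\sigma-b^{-1}Mm+(\Cc_0^\flat-\Cc^\flat)G\big).$$
We apply the Calder\'on--Zygmund and Sobolev inequalities. Since $|\Cc_0^\flat-\Cc^\flat|=O(\eta)$, the last term is absorbed, and:
$$\|U\|_{L^{q^*}}\lesssim\|\A U\|_{L^q}+\|\nabla m\|_{L^q}\qquad\text{for }(q,q^*)=(2,6)\text{ and }(12/5,12).$$
The first case gives $\|U\|_{L^6}\lesssim D_0$ and $\|\A U\|_{L^6}\lesssim D_1$. Hence:
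$$\|\nabla m\|_{L^6}^2\lesssim\|m\|_{L^6}\|\Delta m\|_{L^6}\lesssim D_0D_1.$$
As $\|f\|_{L^{12/5}}\le\|f\|^{3/4}\|f\|_{L^6}^{1/4}$, the second case gives $\|U\|_{L^{12}}\lesssim D_0^{7/8}D_1^{1/8}+D_1$. Finally, interior $L^6$ estimates on unit balls and the embedding $W^{1,6}\subset L^\infty$ give $\|U\|_{L^\infty}\lesssim\|U\|_{L^{12}}+\|\A U\|_{L^6}$.
\end{proof}

Fix $p\ge0$, with $p=0$ if $\Omega=\R^3$. For a nonnegative function $f$ of time, define:
$$f^\sharp(t)=\langle t\rangle^p\sup_{I_t}f,\quad I_t=[\max(t-1,0),t],\qquad [f]_q=\|f^\sharp\|_{L^q(0,T)}+\|f^\sharp\|_{L^\infty(0,T)}.$$
For two fields $V,V'$ on $[0,T]\times\Omega$, let:
$$\mathcal N_T(V,V')=\big[\|V\|_{L^\infty}\big]_{9/5}+\big[\|V'\|\big]_2+\big[\|V'\|_{L^\infty}\big]_1.$$

\begin{theorem}\label{thlin}
If the equilibrium is non-resonant, there exists $r$ such that $Z(t)=e^{t\A}Z_0$ satisfies $\mathcal N_\infty(Z,\A Z)\lesssim\|Z_0\|_{(r)}$.
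\end{theorem}

\begin{proof}
{\bf 1.} We may assume that $Z_0\in D(\A^\infty)$. By \eqref{diss}:
\begin{equation}\label{l1}
\int_0^\infty\|\nabla m(\partial_t^jZ)\|^2\dd t\le\tfrac12\|\A^jZ_0\|_{\mathcal H}^2.
\end{equation}
For $T\ge2$, choose a smooth cutoff $\chi$, supported in $[0,2T]$ and equal to $1$ on $[1,T]$, whose derivatives of each positive order are bounded in $L^2(\R)$ uniformly in $T$. We have $(\partial_t-\A)(\chi Z)=\chi'Z$. Apply Lemma \ref{resolv} to the Fourier transform of $\chi Z$ in time. Plancherel's theorem, \eqref{l1} and contractivity give, with $r_0=K_1+k$:
$$\int\chi^2\|\A Z\|^2\dd t\lesssim\sum_{j\le K_1}\int\|\partial_t^j(\chi\nabla m(Z))\|^2+\|\partial_t^j(\chi'Z)\|_{(k)}^2\dd t\lesssim\|Z_0\|_{(r_0)}^2.$$
Letting $T\to\infty$, we get:
\begin{equation}\label{l2}
\int_0^\infty D_0(Z)^2\dd t\lesssim\|Z_0\|_{(r_0)}^2.
\end{equation}
Since $\|\A Z\|_{\mathcal H}$ is nonincreasing, $\|\A Z(t)\|\lesssim\langle t\rangle^{-1/2}\|Z_0\|_{(r_0)}$. Splitting $[0,t]$ into $j$ equal parts, we obtain:
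\begin{equation}\label{l3}
\|\A^jZ(t)\|_{(l)}\lesssim\langle t\rangle^{-j/2}\|Z_0\|_{(l+jr_0)}.
\end{equation}
If $\Omega$ is bounded, then $\|Z\|_{(3)}\lesssim\|\A^jZ\|_{(3)}$ by Lemma \ref{sob}. The theorem follows by taking $j$ large.

{\bf 2.} Let $\Omega=\R^3$ and $\|Z_0\|_{(r)}=1$, with $r$ large. Applying \eqref{l2} to the datum $\A^jZ(T)$ and using \eqref{l3}, we find $\int_T^\infty D_j(Z)^2\lesssim\langle T\rangle^{-j}$ for $j\le3$. Lemma \ref{sob} and H\"older's inequality then give:
$$\int_T^\infty\|\A^jZ\|_{L^\infty}^2\dd t\lesssim\langle T\rangle^{-j-1/8},\qquad j=0,1,2.$$
For $t\ge1$, the supremum of $\|\A^jZ\|_{L^\infty}$ over $I_t$ is at most $\int_{I_t}\|\A^jZ\|_{L^\infty}+\|\A^{j+1}Z\|_{L^\infty}$. Thus, for $T\geq 2$, the $L^{9/5}(T,2T)$ norm of $\|Z\|_{L^\infty}^\sharp$ is $O(T^{1/18-1/16})$, and the $L^1(T,2T)$ norm of $\|\A Z\|_{L^\infty}^\sharp$ is $O(T^{-1/16})$. Both are summable over dyadic $T$. The bound for $[\|\A Z\|]_2$ follows from \eqref{l2} and monotonicity, and the bounds uniform in time follow from contractivity.
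\end{proof}

\section{Global existence near non-resonant equilibria.}\label{sec3}

Let $w=u-u_*$ and $\psi=\phi-\phi_*$. Since $b\geq\gamma$, we may use $\mu$ in place of $\phi$ as an unknown. We work in the class:
\begin{equation}\label{class}
\begin{aligned}
&\partial_t^jw\in\mathcal C([0,T];H^{N+1-j})\ \ (j\le N+1),\qquad\partial_t^j\mu\in\mathcal C([0,T];H^{N+1-j})\ \ (j\le N-1),\\
&\partial_t^N\mu\in\mathcal C([0,T];L^2)\cap L^2(0,T;H^1_0).
\end{aligned}
\end{equation}
We use the classical local theory for quasilinear hyperbolic-parabolic systems in the following form; see \cite{Mu} for the Cauchy problem and \cite{Ch, JR1, JR2} for the Dirichlet problem.

\smallskip

\noindent{\bf Local existence.} \emph{Let $N\ge6$. Assume that the data are compatible of order $N$, that $\|U(0)\|_{H^2}$ is small, and that the initial values of the derivatives in \eqref{class} belong to the indicated spaces. Then \eqref{main} \eqref{data} has a unique solution of class \eqref{class}, with $T>0$ bounded below in terms of the norms of these initial values.}

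\smallskip

That theory solves alternately a linear heat equation and a linear strongly elliptic wave system, with coefficients frozen at the previous iterate. These coefficients already depend on $(t,x)$, so the explicit dependence of $\W$ on $x$ makes no difference to it.

\begin{theorem}\label{thnl}
A non-resonant equilibrium is globally stable.
\end{theorem}

\begin{proof}
Take $r$ from Theorem \ref{thlin}, and let $N=19(r+3)+2$. For a solution on $[0,T]$, set:
$$\mathcal Z(t)=\sum_{j\le N}\|\partial_t^jU(t)\|_{H^{N-j}},\qquad\delta=\delta(T)=\sup_{t\le T}\mathcal Z(t)+\mathcal N_T(U,U_t).$$
Each time derivative in \eqref{main} costs at most two space derivatives of $U$. So the local theorem applies and $\delta(0)\lesssim\epsilon$. We will show that, whenever $\delta$ is small:
\begin{equation}\label{boot}
\delta\lesssim\epsilon+\delta^{3/2},
\end{equation}
with a constant independent of $T$.

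\smallskip

{\bf 1.} We first absorb the nonlinear stress into the unknown. Write:
$$\big(\partial_F\W(x,\phi,\nabla u)-\partial_F\W(x,\phi_*,\nabla u_*),\ \mu\big)=(\sigma(U),m(U))+\mathcal R(x,U),$$
where $\mathcal R$ vanishes to second order at $U=0$. Given $(\Sigma,\nu)\in L^2$, let $\Pi(\Sigma,\nu)=(G,0,\psi')$ be the unique element of $\mathcal H$ of this form with $\dv\sigma=\dv\Sigma$ and $m=\nu$. It is found by solving $\dv(\Cc^\flat G)=\dv(\Sigma-b^{-1}M\nu)$ in $\mathcal G$, so $\Pi$ is bounded on each $H^j$. The field:
$$V=U+\Pi\mathcal R$$
belongs to $D(\A)$, and by \eqref{main}:
\begin{equation}\label{n1}
\begin{gathered}
\A V=(\nabla w_t,w_{tt},h(\mu)\psi_t),\\
V_t=\A V+g,\qquad g=\Pi\,\partial_t\mathcal R-\big(0,0,(h(\mu)-1)\psi_t\big).
\end{gathered}
\end{equation}
In particular, $|\A V|$ and $|U_t|$ are pointwise comparable. Also $\|\Pi\mathcal R\|_{H^2}\lesssim\delta\|U\|_{L^\infty}$, so $\|U\|_{L^\infty}\lesssim\|V\|_{L^\infty}$. Therefore $\mathcal N_T(U,U_t)\lesssim\mathcal N_T(V,\A V)$.

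\smallskip

{\bf 2.} Let $\Gamma(t)=\sum_{j\le r}\|\partial_t^jg(t)\|_{H^2}$. We claim that:
\begin{equation}\label{n2}
[\Gamma]_1\lesssim\delta^2.
\end{equation}
For $t\le1$ we simply have $\Gamma\lesssim\delta^2$. Let $t\ge1$. Apart from the operator $\Pi$, the field $g$ consists of products $a(x,U)U_t$ with $a(x,0)=0$. Hence:
$$\sup_{I_t}\Gamma\lesssim\|U\|_{\mathcal C^{r+2}(I_t\times\bar\Omega)}\|U_t\|_{H^{r+3}(I_t\times\Omega)}.$$
We interpolate the first factor between $\mathcal C^0$ and $\mathcal C^{N-2}$, and the second between $L^2$ and $H^{N-1}$. The higher norms are $O(\delta)$. By the choice of $N$:
$$\Gamma^\sharp\lesssim\delta^{2/19}\big(\|U\|_{L^\infty}^\sharp\,\|U_t\|^\sharp\big)^{18/19}.$$
Since $\frac59+\frac12=\frac{19}{18}$, H\"older's inequality gives \eqref{n2}. The same interpolation, with $\frac{36}{19}\ge\frac95$, shows that:
\begin{equation}\label{n3}
\int_0^T\|\nabla\mu\|_{L^\infty}^2\dd t\lesssim\delta^2.
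\end{equation}

{\bf 3.} On a bounded domain, $g$ need not belong to $D(\A^r)$. We therefore trade powers of $\A$ for time derivatives. Let $J=(1-\A)^{-1}$. By \eqref{n1}, $V=J(1-\partial_t)V+Jg$. Iterating this identity:
$$V=Z+Z',\qquad Z=J^r(1-\partial_t)^rV,\qquad Z'=\sum_{j<r}J^{j+1}(1-\partial_t)^jg.$$
By \eqref{ell}, both $J$ and $\A J=J-1$ are bounded on $\mathcal H\cap H^2$. So $\|Z'\|_{H^2}+\|\A Z'\|_{H^2}\lesssim\Gamma$, and \eqref{n2} gives $\mathcal N_T(Z',\A Z')\lesssim\delta^2$. Further:
$$Z_t=\A Z+J^r(1-\partial_t)^rg,\qquad\|Z(0)\|_{(r)}\lesssim\epsilon,\qquad\|J^r(1-\partial_t)^rg\|_{(r)}\lesssim\Gamma.$$
We use Duhamel's formula, Theorem \ref{thlin}, Minkowski's inequality and the bound $\langle t\rangle\le\langle s\rangle\langle t-s\rangle$. They give $\mathcal N_T(Z,\A Z)\lesssim\epsilon+\int_0^T\Gamma^\sharp$. Consequently:
\begin{equation}\label{n4}
\mathcal N_T(U,U_t)\lesssim\epsilon+\delta^2.
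\end{equation}
By contractivity, we also have $\|V(t)\|\lesssim\epsilon+\int_0^t\|g\|$. Thus $\|U(t)\|\lesssim\epsilon+\delta^2$.

\smallskip

{\bf 4.} We now estimate the time derivatives of $U$, with no loss. Let $\Psi(x,\mu,F)=\W-\mu\phi$ be the partial Legendre transform, so that $\partial_F\Psi=\partial_F\W$ and $\partial_\mu\Psi=-\phi$. Along the solution, put $\mathbf C=\partial_F^2\Psi$, $\mathbf M=\partial_\mu\partial_F\Psi$ and $\mathbf c=-\partial_\mu^2\Psi$. These differ by $O(\delta)$ from $\Cc^\flat$, $M/b$ and $1/b$. We have:
$$\partial_t(\partial_F\W)=\mathbf C\nabla w_t+\mathbf M\mu_t,\qquad\phi_t=\mathbf c\mu_t-\mathbf M:\nabla w_t.$$
For $1\le k\le N$, the fields $z=\partial_t^kw$ and $\zeta=\partial_t^k\mu$ vanish on $\partial\Omega$ and solve:
\begin{equation}\label{n5}
z_{tt}=\dv(\mathbf C\nabla z+\mathbf M\zeta)+\varrho_1,\qquad h\,(\mathbf c\zeta_t-\mathbf M:\nabla z_t)=\Delta\zeta+\varrho_2.
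\end{equation}
By the Leibniz rule, $\varrho_1$ and $\varrho_2$ are sums of products $\partial_{t,x}^\alpha(a_t)\,\partial_{t,x}^{\beta}(a'_t)$, where $|\alpha|+|\beta|\le N-1$ and $a,a'$ are smooth functions of $(x,U)$. Their $L^2$ norms are $O(\delta^2)$ at each time. Moreover, for $t\ge1$, Moser's product inequality on $I_t\times\Omega$ gives:
$$\|\varrho_i\|_{L^2(I_t\times\Omega)}\lesssim\delta\,\|U_t\|_{L^\infty(I_t\times\Omega)}.$$
Integrating in $t$, we get $\int_0^T\|\varrho_i\|\dd t\lesssim\delta^2$.

Test the two equations in \eqref{n5} with $z_t$ and $\zeta/h$, respectively. For $k=N$ this is the usual energy identity for weak solutions of linear wave and heat equations with Lipschitz coefficients. The two terms containing $\mathbf M$ cancel, and:
$$-\int\nabla\zeta\cdot\nabla(\zeta/h)\le C\|\nabla\mu\|_{L^\infty}^2\|\zeta\|^2.$$
Hence $E_k=\frac12\int|z_t|^2+\mathbf C\nabla z:\nabla z+\mathbf c\zeta^2$ satisfies:
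$$\frac{\mathrm d}{\mathrm dt}E_k\lesssim\big(\|U_t\|_{L^\infty}+\|\nabla\mu\|_{L^\infty}^2\big)\delta^2+\big(\|\varrho_1\|+\|\varrho_2\|\big)\delta.$$
In view of \eqref{n3}, $E_k\lesssim\epsilon^2+\delta^3$. By \eqref{coer}, $E_k$ controls $\|z_t\|^2+\|\nabla z\|^2+\|\zeta\|^2$. Also $\partial_t^k\psi=\mathbf c\zeta-\mathbf M:\nabla z+O(\delta^2)$ in $L^2$. Including the case $k=0$ from step 3, we obtain:
\begin{equation}\label{n6}
\sum_{k\le N}\|\partial_t^kU\|\lesssim\epsilon+\delta^{3/2}.
\end{equation}

{\bf 5.} Apply \eqref{ell} to $\partial_t^jV$. The differences $V-U$ and $\A V-U_t$ are quadratic, so for $i+j\le N-1$:
$$\|\partial_t^jU\|_{H^{i+1}}\lesssim\|\partial_t^jU\|+\|\partial_t^{j+1}U\|_{H^i}+\delta^2.$$
Induction on $i$ and \eqref{n6} give $\mathcal Z\lesssim\epsilon+\delta^{3/2}$. With \eqref{n4}, this proves \eqref{boot}.

Since $\delta(T)$ is continuous, $\delta\lesssim\epsilon$ on the whole interval of existence, provided $\epsilon$ is small. The equation $\Delta\mu=h\psi_t$ then bounds $\|\partial_t^j\mu\|_{H^{N+1-j}}$ for $j\le N-1$, and $\|w\|$ grows at most linearly. So the local theorem can be restarted, and the solution is global. The condition $\det\nabla u>0$ follows from the smallness of $U$. Finally, $\langle t\rangle^p\|U(t)\|_{L^\infty}$ is bounded by the $L^{9/5}(t,t+1)$ norm of $\|U\|_{L^\infty}^\sharp$, which tends to $0$.
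\end{proof}

\section{Proof of Theorem \ref{th1}: The exceptional jets.}\label{sec4}

For $(F,B)$ near $(\Id,\Id)$, let $S(F,B)$, $\Cc(F,B)$ and $M(F,B)$ denote the derivatives $\partial_F$, $\partial_F^2$ and $\partial_\phi\partial_F$ of $W(\phi,FB)$, evaluated at $\phi=\hat\phi(FB)$. These functions are analytic, and equilibria are the solutions of $\dv S(\nabla u_*,B)=0$. By frame invariance, $SF^T$ is symmetric, and:
\begin{equation}\label{frame}
\Cc(AF)=AS,\qquad M:AF=0\qquad\text{for all skew-symmetric }A.
\end{equation}

Fix a unit vector $\xi$ and a matrix $H$. For $a,z\in\R^3$ and $t\in\R$, let a dot denote the derivative in $(F,B)$ in the direction $(a\otimes\xi,\,t\,\xi\otimes\xi)$. Define the $7\times7$ matrix $\mathbb A_\xi(F,B,H)$ by:
\begin{equation}\label{symbol}
\mathbb A_\xi(a,z,t)=\Big(\dot S\xi,\ \ \big(\dot\Cc H+\Cc(z\otimes\xi)\big)\xi,\ \ \dot M:H+M\xi\cdot z\Big).
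\end{equation}
It will be the leading coefficient of the equations for an undamped wave, when the component $B\xi\cdot\xi$ of the prestrain is treated as an unknown.

\begin{lemma}\label{symb}
There exist a finite set $\Xi$ of unit vectors and constants $\eta,c_0>0$ such that, for $|F-\Id|+|B-\Id|\le\eta$ and all $H$:
$$\max_{\xi\in\Xi}|\det\mathbb A_\xi(F,B,H)|\ge c_0|\sym(F^TH)|.$$
\end{lemma}

\begin{proof}
The first six components of \eqref{symbol} are block triangular in $(a,z)$. Their diagonal blocks are the acoustic tensors of $\Cc^\flat$ and $\Cc$, which are invertible and independent of $H$. Put $t=1$, choose $(a,z)$ so that these six components vanish, and call the last component $\ell_\xi(F,B)[H]$. It is linear in $H$ and continuous in $(F,B)$, and $|\det\mathbb A_\xi|\ge c\,|\ell_\xi[H]|$ with $c>0$.

Let $H=AF$ with $A$ skew. Differentiating \eqref{frame}, we see that if $\dot S\xi=0$, then $z=Aa$ annihilates the other two components. Hence $\ell_\xi[AF]=0$. Every $H$ differs from $F^{-T}\sym(F^TH)$ by a matrix of the form $AF$. Therefore:
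$$\ell_\xi[H]=\ell_\xi[F^{-T}\sym(F^TH)].$$

Now let $F=B=\Id$. Then $\dot S=\Cc_0^\flat((a+\xi)\otimes\xi)$, so $a=-\xi$ and the product $FB$ is stationary. With $\Sigma=\Cc_0H$, we get:
$$\dot\Cc H=\Cc_0(H\xi\otimes\xi)+\Sigma\xi\otimes\xi,\qquad\dot M=M_0\xi\otimes\xi.$$
It follows that $z+H\xi=-Q_0(\xi)^{-1}\Sigma\xi$, and:
$$\ell_\xi(\Id,\Id)[H]=-M_0\xi\cdot Q_0(\xi)^{-1}\Sigma\xi.$$
By \eqref{coup}, finitely many of these functionals have no common kernel on symmetric matrices. Continuity in $(F,B)$ completes the proof.
\end{proof}

Let $n=37$. Let $\J$ be the space of symmetric matrix polynomials of degree at most $n$, viewed as jets at $0$. For $R\ge2$ and $0<\rho<1$, let $\mathcal B(R,\rho)$ be the set of $B\in\J$ that have a \emph{witness}. By this we mean a real number $s$ and polynomials $u,v$ of degree at most $n+1$ such that, at the origin:
\begin{equation}\label{wit}
\begin{gathered}
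u=v=0,\qquad|\nabla u-\Id|+|B-\Id|\le\eta,\qquad|\sym(\nabla u^T\nabla v)|=1,\\
|s|,\ |B|_n,\ |\nabla u|_n,\ |\nabla v|_n\le R,\qquad|\dv S(\nabla u,B)|_{n-1}=0,\qquad\Res_sv\le\rho.
\end{gathered}
\end{equation}
Here $\Res_s$ is formed with the coefficients $\Cc(\nabla u,B)$ and $M(\nabla u,B)$. Below, $c$ denotes exponents that may increase from line to line, but do not depend on $R$ or $\rho$.

\begin{lemma}\label{cover}
Let $d=\dim\J-15$. Then $\mathcal B(R,\rho)$ can be covered by at most $R^c\rho^{-d}$ balls of radius $R^c\rho$.
\end{lemma}

\begin{proof}
{\bf 1.} By Lemma \ref{symb}, each witness has a direction $\xi\in\Xi$ in which the matrix $\mathbb A=\mathbb A_\xi(\nabla u,B,\nabla v)$ satisfies $|\mathbb A^{-1}|\le R^c$ at the origin. We treat each $\xi$ separately, using orthonormal coordinates with $\partial_3=\xi\cdot\nabla$. Write $B=B'+\theta\,\xi\otimes\xi$ with $B'\xi\cdot\xi=0$, and let:
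$$X=(\partial_3^2u,\ \partial_3^2v,\ \partial_3\theta).$$
The \emph{label} of the witness is the list of the following quantities at the origin:
\begin{itemize}
\item the $n$-jet of $B'$;
\item the derivatives $\partial^\beta\theta$ with $|\beta|\le n$ and $\beta_3=0$;
\item the derivatives $\partial^\beta u$ and $\partial^\beta v$ with $1\le|\beta|\le n+1$ and $\beta_3\le1$;
\item the number $s$ and the vector $Lv$.
\end{itemize}
The remaining Taylor coefficients of $(B,u,v)$ are exactly the entries of $\partial^\alpha X(0)$ with $|\alpha|\le n-1$. The label has size at most $R^c$, and the number of its entries is:
$$5\binom{n+3}{3}+\binom{n+2}{2}+6\big((n+2)^2-1\big)+4=\dim\J-\Big(\binom{n+2}{3}-6(n+2)^2+2\Big).$$
For $n=37$, the last bracket is $9139-9126+2=15$. So the label lies in $\R^d$.

\smallskip

{\bf 2.} By the chain rule and \eqref{symbol}:
$$\big(\dv S,\ Lv+sv,\ \partial_3(M:\nabla v)\big)=\mathbb AX+\mathcal P.$$
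The remainder $\mathcal P$ is smooth in $(\nabla u,B)$. It is polynomial in $s$, $v$, $\nabla v$, $\nabla B'$, $\partial_1\theta$, $\partial_2\theta$, and the second derivatives of $u$ and $v$ other than $\partial_3^2u$ and $\partial_3^2v$.

Apply $\partial^\alpha$ at the origin, with $|\alpha|\le n-1$. By \eqref{wit}, the left hand side is $O(\rho)$, apart from the entry $Lv(0)$ when $\alpha=0$, which belongs to the label. Order the multi-indices lexicographically by $(|\alpha|,\alpha_3)$. Then:
\begin{equation}\label{rec}
\mathbb A\,\partial^\alpha X=\mathcal P_\alpha+O(\rho),
\end{equation}
where $\mathcal P_\alpha$ depends only on the label and on the $\partial^{\alpha'}X$ with $\alpha'$ strictly preceding $\alpha$. Indeed, derivatives falling on $\mathbb A$ produce only $|\alpha'|<|\alpha|$. Those falling on $\mathcal P$ produce either $|\alpha'|<|\alpha|$, or $|\alpha'|=|\alpha|$ and $\alpha'_3<\alpha_3$.

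\smallskip

{\bf 3.} On the convex set of jets obeying the upper bounds in \eqref{wit}, the functions $\mathbb A$ and $\mathcal P_\alpha$ are Lipschitz with constant $R^c$. Take two witnesses with the same $\xi$, whose labels differ by at most $\rho$. Subtracting the two relations \eqref{rec} and arguing by induction on $\alpha$, we find that all their $\partial^\alpha X(0)$ differ by at most $R^c\rho$. The same then holds for the jets $B$. It remains to divide the range of the labels into $R^c\rho^{-d}$ cells of diameter $\rho$.
\end{proof}

Fix an integer $K>c(d+2)$, with $c$ as in Lemma \ref{cover}. Define the closed set:
$$\Bad=\bigcap_{R_0\ge2}\ \overline{\bigcup_{R\ge R_0}\mathcal B(R,R^{-K})}\subset\J.$$
We use the following facts on globally subanalytic sets \cite{DM}. The class contains every set defined by a first order formula in polynomials and in analytic functions restricted to compact boxes. Each such set is a finite union of $\mathcal C^1$ submanifolds. Its dimension is the largest $k$ for which some coordinate projection to $\R^k$ has nonempty interior. Its boundary has empty interior. Finally, $\dim(\bar Y\setminus Y)<\dim Y$ for every nonempty $Y$ in the class.

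\begin{lemma}\label{dim}
The set $\Bad$ is globally subanalytic, and $\dim\Bad\le d$.
\end{lemma}

\begin{proof}
In \eqref{wit}, the functions $S,\Cc,M$ and their derivatives are evaluated only on a compact set, and everything else enters polynomially. So $\Bad$ is globally subanalytic. The same is true, for any coordinate projection $\pi:\J\to\R^{d+1}$, of:
$$Y=\big\{(\pi(B),1/R):\ R\ge2,\ B\in\mathcal B(R,R^{-K})\big\}\subset\R^{d+1}\times(0,\infty).$$
By Lemma \ref{cover}, the slice of $Y$ at height $1/R$ has measure $O(R^{c(d+2)-K})$, which tends to $0$.

The boundary of $Y$ relative to the open half-space has dimension at most $d+1$. Hence its closure meets $\R^{d+1}\times\{0\}$ in a set $Y_0\times\{0\}$ with $\dim Y_0\le d$. Suppose that $y\in\pi(\Bad)\setminus Y_0$. A small open half-ball centered at $(y,0)$ then meets $Y$ and misses its boundary, so it is contained in $Y$. This contradicts the decay of the measures of the slices. Thus $\pi(\Bad)\subset Y_0$ has empty interior for every $\pi$.
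\end{proof}

Write $j^nB(x)\in\J$ for the Taylor polynomial of $B(x+\cdot)$.

\begin{lemma}\label{good}
Let $(B,u_*)\in\E$ and $\inf_{x\in\bar\Omega}\mathrm{dist}(j^nB(x),\Bad)>0$. Then the equilibrium is non-resonant, and hence globally stable.
\end{lemma}

\begin{proof}
The closure of $\{j^nB(x):x\in\bar\Omega\}$ is compact and disjoint from $\Bad$. So there is $R_0\geq\sup(|B|_n+|\nabla u_*|_n)$ such that it is disjoint from $\mathcal B(R,R^{-K})$ for all $R\ge R_0$. Suppose that \eqref{nonres} fails for some $R\ge R_0$, $s$, $x$ and $v$. Normalize $v$ so that $v(x)=0$ and $|e(v)(x)|=1$. Then $|\nabla v|_n(x)<R$ and $\Res_sv(x)<R^{-K}$. The number $s$ and the Taylor polynomials of $u_*-u_*(x)$ and $v$ at $x$ form a witness for $j^nB(x)$, a contradiction. Theorem \ref{thnl} gives the last claim.
\end{proof}

\section{Proof of Theorem \ref{th1}: Density of the stable equilibria.}\label{sec5}

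The condition in Lemma \ref{good} is open in $\E$. It remains to show that it is dense.

\smallskip

{\bf 1.} Let $B_\lambda$ be a smooth family of prestrains, with $\lambda$ near $0$ in $\R^D$. Suppose that $\lambda\mapsto j^nB_\lambda(x)$ is a submersion at $\lambda=0$, for every $x$ in a compact set $\mathcal K\subset\R^3$. We claim that:
\begin{equation}\label{sard}
j^nB_\lambda(\mathcal K)\cap\Bad=\emptyset\qquad\text{for almost every small }\lambda.
\end{equation}
Indeed, near $\{0\}\times\mathcal K$, the preimage of $\Bad$ in $\R^D\times\R^3$ is a finite union of submanifolds of dimension at most $D+3-15$. Its projection to $\R^D$ has measure zero.

If $\Omega$ is bounded, extend $B$ smoothly and take $B_\lambda=B+\lambda$ with $\lambda\in\J$. The linearized equilibrium operator $\dv(\Cc^\flat\nabla\,\cdot)$ is coercive. By the implicit function theorem and Schauder estimates, there are pairs $(B_\lambda,u_\lambda)\in\E$ converging to $(B,u_*)$ as $\lambda\to0$. Now \eqref{sard} gives the density.

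\smallskip

{\bf 2.} Let $\Omega=\R^3$. Here a bounded perturbation of $B$ need not produce a bounded strain, so we construct perturbations of $(B,u_*)$ with compact support. Write $u=u_*$; this is a diffeomorphism of $\R^3$. Define the Cauchy stress $\mathsf T$ by:
$$S(\nabla u,B)=\mathsf T(u)\cof\nabla u.$$
It is symmetric. By the Piola identity, the equilibrium equation is equivalent to $\dv\mathsf T=0$. The derivative of $B\mapsto S(F,B)F^T/\det F$ at $(\Id,\Id)$ is $\Cc_0^\flat$, which is invertible on symmetric matrices. So, for small $\eta$, the value of $B$ is a smooth function of $\nabla u$ and $\mathsf T(u)$.

For a symmetric field $\Phi$, the field $\mathrm{inc}\,\Phi=\curl(\curl\Phi)^T$ is symmetric and divergence free. Conversely, every symmetric divergence free polynomial equals $\mathrm{inc}\,\Phi$ for a symmetric polynomial $\Phi$. This is Beltrami's representation; see \cite{AAW}.

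Let $\chi\in\mathcal C_c^\infty((-\frac12,\frac32)^3)$ equal $1$ near the cube $\mathcal K=[0,1]^3$. Let $\lambda=(a,\Phi)$, where $a$ is a vector polynomial of degree at most $n+1$, and $\Phi$ is a symmetric matrix polynomial of degree at most $n+2$. For small $\lambda$, define $u_\lambda$, $\mathsf T_\lambda$ and then $B_\lambda$ by:
\begin{gather*}
u_\lambda=u+\chi a,\qquad\mathsf T_\lambda=\mathsf T+\mathrm{inc}\big((\chi\Phi)\circ u^{-1}\big),\\
S(\nabla u_\lambda,B_\lambda)=\mathsf T_\lambda(u_\lambda)\cof\nabla u_\lambda.
\end{gather*}
Then $(B_\lambda,u_\lambda)\in\E$, and this pair equals $(B,u)$ outside the support of $\chi$.

\smallskip

{\bf 3.} We check that this family is a submersion at each $x\in\mathcal K$. Let $P$ be a symmetric matrix polynomial of degree at most $n$. By ellipticity, we can solve recursively for the Taylor coefficients of $\partial_3^2a$ and find a polynomial $a$, of degree at most $n+1$, such that:
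$$\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\dv S(\nabla u+t\nabla a,B+tP)$$
has zero $(n-1)$-jet at $x$. Let $\dot{\mathsf T}$ be the derivative at $t=0$ of the Cauchy stress of $(B+tP,u+ta)$, defined near $u(x)$. It is symmetric. By the Piola identity and $\dv\mathsf T=0$, its divergence has zero $(n-1)$-jet at $u(x)$. So the $n$-jet of $\dot{\mathsf T}$ at $u(x)$ is that of $\mathrm{inc}\,\Phi_1$, for some symmetric polynomial $\Phi_1$.

Let $\Phi$ be the Taylor polynomial of degree $n+2$ of $\Phi_1\circ u$ at $x$. In the direction $(a,\Phi)$, the variations of $\nabla u_\lambda$ and of $\mathsf T_\lambda(u_\lambda)$ have the same $n$-jets at $x$ as those of the pair $(B+tP,u+ta)$. These two fields determine the prestrain pointwise. Hence the variation of $j^nB_\lambda(x)$ is $j^nP(x)$, as required.

\smallskip

{\bf 4.} The translates $(B(z+\cdot),u(z+\cdot)-u(z))$, $z\in\mathbb Z^3$, have compact closure in $\mathcal C^\infty_{loc}$, and this closure lies in $\E$. Fix $\epsilon>0$. By \eqref{sard}, each pair in the closure admits $|\lambda|<\epsilon$ for which $j^nB_\lambda(\mathcal K)$ has positive distance from $\Bad$. The same $\lambda$ serves all nearby pairs. By compactness, there is $\kappa>0$ with the following property. For every $z$, a modification of size $|\lambda_z|<\epsilon$, supported in $z+(-\frac12,\frac32)^3$, places the jets on $z+\mathcal K$ at distance at least $\kappa$ from $\Bad$.

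Split $\mathbb Z^3$ into its eight classes modulo $2$. Within one class the supports are disjoint, so the modifications can be made simultaneously. The result lies in $\E$, and it differs from $(B,u)$ by $O(\epsilon)$ in each $\mathcal C^k$ norm. Treat the eight classes in turn. At each stage, choose $\epsilon$ so small that the distances gained earlier drop by at most a half. The final pair is as close to $(B,u_*)$ as we wish, and it satisfies the condition of Lemma \ref{good}. This proves Theorem \ref{th1}. \qed

\section{Proof of Theorem \ref{th2}: General inhomogeneous materials.}\label{sec6}

The pair $(u_*,\phi_*)$ is an equilibrium of $\W_P$, and \eqref{coer} persists for small $P$. The operator $L$ does not depend on $P$, while $M:\nabla v$ becomes $M:\nabla v+P:e(v)$. By Theorem \ref{thnl}, it suffices to prove non-resonance for almost every small $P$.

\smallskip

{\bf 1.} Let $n=17$. Let $E(R,\rho)$ be the set of $P$ in the unit ball for which there exist $x\in\bar\Omega$, $|s|\le R$ and a polynomial $v$ with:
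$$v(x)=0,\qquad|e(v)(x)|=1,\qquad|\nabla v|_n(x)\le R,\qquad\Res_sv(x)\le\rho,$$
where $\Res_s$ is formed with $\W_P$. Label such a witness by $x$, $s$, $Lv(x)$, and the derivatives $\partial^\beta v(x)$ with $1\le|\beta|\le n+1$ and $\beta_3\le1$. The label has $7+3(19^2-1)=1087$ entries.

By strong ellipticity, the coefficient of $\partial_3^2v$ in $Lv$ is invertible. So the induction in Lemma \ref{cover} applies to the single expression $Lv+sv$, which does not involve $P$. It shows that two witnesses whose labels differ by at most $\rho$ have $(n+1)$-jets differing by at most $R^c\rho$.

Divide the range of the labels into $R^c\rho^{-1087}$ cells of diameter $\rho$. In each occupied cell, fix one witness $(\tilde x,\tilde s,\tilde v)$. Every $P$ with a witness in that cell satisfies:
\begin{equation}\label{slab}
\big|\nabla\big(M:\nabla\tilde v+P:e(\tilde v)\big)\big|_{n-1}(\tilde x)\le R^c\rho.
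\end{equation}

{\bf 2.} Put $e=e(\tilde v)$. The linear map taking $P$ to the $n$-jet of $P:e$ at $\tilde x$ is onto, and it has a right inverse of norm at most $R^c$. Indeed, a scalar jet $q$ is the image of the Taylor polynomial of:
$$\frac{q(\cdot)}{e(\tilde x):e(\cdot)}\,e(\tilde x),$$
whose denominator equals $1$ at $\tilde x$. Scalar $n$-jets modulo constants form a space of dimension $\binom{20}{3}-1=1139$. Hence the set of $P$ in the unit ball that satisfy \eqref{slab} has measure at most $(R^c\rho)^{1139}$. Summing over the cells:
$$|E(R,\rho)|\le R^c\rho^{1139-1087}\le R^c\rho.$$

Take $K=c+1$. By the Borel--Cantelli lemma, almost every $P$ belongs to only finitely many of the sets $E(2^j,2^{-jK})$. For such $P$, the normalization used in Lemma \ref{good} gives \eqref{nonres} for all large dyadic $R$. It then holds for all large $R$, with $2K$ in place of $K$. This proves Theorem \ref{th2}. \qed

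\section{Appendix: Proof of Proposition \ref{prop}.}

Let $\Sigma$ satisfy the hypothesis in \eqref{coup}. If $M_0$ is definite, there is a basis $\xi_1,\xi_2,\xi_3$ with $\Sigma\xi_i=\lambda_iM_0\xi_i$. Then $\lambda_i\,M_0\xi_i\cdot Q_0(\xi_i)^{-1}M_0\xi_i=0$. Since $Q_0(\xi_i)$ is positive definite, all $\lambda_i$ vanish and $\Sigma=0$.

If $\Cc_0$ is isotropic, then by \eqref{ass} the matrix $Q_0(\xi)^{-1}$ is a positive multiple of $|\xi|^2\Id-\kappa\,\xi\otimes\xi$, with a constant $\kappa\in(0,1)$. The hypothesis becomes the polynomial identity:
$$|\xi|^2\,(M_0\xi\cdot\Sigma\xi)=\kappa\,(M_0\xi\cdot\xi)(\Sigma\xi\cdot\xi).$$
The polynomial $|\xi|^2$ is irreducible, so one of $M_0$ and $\Sigma$ is a multiple of $\Id$. The identity then reduces to $(1-\kappa)(M_0\xi\cdot\xi)(\Sigma\xi\cdot\xi)=0$. Since $M_0\ne0$, we conclude that $\Sigma=0$. \qed

\end{document}
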